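\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{num}{}[section]
\newtheorem{defi}[num]{Definition}
\newtheorem{exam}[num]{Example}
\newtheorem{ques}[num]{Question}
\theoremstyle{plain}
\newtheorem{theo}[num]{Theorem}
\newtheorem{propo}[num]{Proposition}
\newtheorem{lemma}[num]{Lemma}
\newtheorem{corol}[num]{Corollary}

\newcommand{\GA}{\mathrm{GA}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\EA}{\mathrm{EA}}
\newcommand{\TA}{\mathrm{TA}}
\newcommand{\QA}{\mathrm{QA}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\m}{\mathfrak m}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\title{\bf Uniform Stable Tameness of Two-Dimensional Polynomial Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

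\begin{document}
\maketitle

\begin{abstract}
Berson, van den Essen and Wright proved that two-dimensional polynomial automorphisms over a regular ring $R$ are stably tame. We show that three new variables suffice whenever $R$ is unramified, in equal or mixed characteristic and in any dimension. This covers all smooth $\Z$-algebras. The same bound holds over every Dedekind domain. For an arbitrary regular ring of finite dimension we give a bound depending only on the dimension. The main ingredient is that, over an unramified regular local ring, every such automorphism is, up to its affine part, a specialization of one defined over a polynomial ring. We also weaken the regularity hypothesis: in characteristic zero, stable tameness holds over affine local complete intersections that are regular in codimension two, and codimension one is not enough.
\end{abstract}

\section{Introduction}

By the theorem of Jung and van der Kulk (\cite{Jung}, \cite{vdK}), the affine plane over a field has only tame automorphisms. Over any other domain there are wild ones, the best known being Nagata's \cite{Nag}. Over $k[T]$, with $k$ of characteristic zero, it stays wild even when $T$ is counted as a third coordinate \cite{SU}, yet it becomes tame once a new variable is adjoined \cite{Smith}. Berson, van den Essen and Wright \cite[Theorem 4.10]{BEW} showed that this behavior is general: over a regular ring $R$, each element of $\GA_2(R)$ becomes tame after finitely many variables are adjoined. When $R$ is a Dedekind $\Q$-algebra they need only three \cite[Theorem 4.6]{BEW}. In general the number supplied by their proof depends on the automorphism, even for $R=\Z$.

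Our main result, Theorem \ref{main}, says that
$$\GA_2(R)\subset\TA_5(R)$$
for every unramified regular ring, every Dedekind domain, and every smooth algebra over a Dedekind domain with perfect residue fields. It applies, for instance, to $\Z[T_1,\ldots,T_m]$ for all $m$. For an arbitrary regular ring of dimension $d$, and for all polynomial rings over it, Theorem \ref{bound} gives tameness in $6\cdot2^d-1$ variables.

The authors of \cite{BEW} also left open how far regularity can be relaxed. Theorem \ref{lci} extends their theorem to finitely generated algebras over a field of characteristic zero that are local complete intersections and regular in codimension two. Example \ref{example} shows that it fails for the normal surface $ab=c^3$.

There are two main steps. The first, Theorem \ref{key}, refines \cite[Theorem 4.5]{BEW}, which passes from $R_t$ and $R/tR$ to $R$ at the cost of new variables. We apply the device of \cite[Proposition 3.6]{BEW} to the divided difference $(\varphi(U+\lambda Z)-\varphi(U))/\lambda$, one coordinate at a time. The new variable can then be absorbed into $U$ and used again. The second step, Theorem \ref{param}, allows us to lift automorphisms from $R/tR$ to $R$ without leaving dimension two. In mixed characteristic it rests on a lifting theorem for discrete valuation rings, Theorem \ref{dvr}.

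Several of the methods are borrowed. The patching arguments are those of Quillen \cite{Qui}, Suslin \cite{Sus} and Lindel \cite{Lin}. Vorst \cite{Vor} and Stavrova \cite{Sta} used them to prove the analogous results for matrices over polynomial rings, and our hypotheses on $R$ are essentially those of \cite{Sta}. Reducing a generic coordinate system modulo a uniformizer, as in Theorem \ref{dvr}, goes back to Sathaye \cite{Sat}. The use of the Jacobian matrix as a $K_1$-invariant goes back to Connell \cite{Con}. Theorem \ref{lci} depends on the computation of $NK_1$ in \cite{CHWW}.

We do not determine whether three is the least possible number of new variables, and for ramified rings we do not remove the dependence on the dimension.

Notation is fixed in \S\ref{notation}, and \S\ref{prelims} collects the quoted theorems and the localization lemmas. The results are stated and proved in \S\ref{results}, the Main Theorem by successive reductions. The example and the remaining questions are in \S\ref{further}.

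\section{Notation, Terminology, and First Observations}\label{notation}

\begin{num}
Rings are commutative with identity, and regular rings are Noetherian. We mostly follow the notation of \cite{BEW}. Thus $\GA_n(R)$ is the group of invertible polynomial maps in $X=(X_1,\ldots,X_n)$ under composition, $J\varphi$ is the Jacobian matrix, and $\SA_n(R)$ is defined by $\det J\varphi=1$. With $\delta_i$ the $i$th unit vector, the \emph{elementary} automorphisms are the maps $e_i(f)=X+f\delta_i$ with $f$ free of $X_i$. They generate $\EA_n(R)$, and the \emph{tame} group is $\TA_n(R)=\langle\GL_n(R),\EA_n(R)\rangle$. The group generated by elementary matrices is $\E_n(R)$.

We write $\varphi^{[m]}$ for $\varphi$ extended by the identity on $m$ new variables, and $\varphi_t$ for its image over $R_t=R[1/t]$. We call $\varphi$ \emph{stably tame} if some $\varphi^{[m]}$ is tame. Commutators are $[\alpha,\beta]=\alpha\beta\alpha^{-1}\beta^{-1}$.
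\end{num}

\begin{num}\label{basics}
A superscript $0$ on a group denotes the stabilizer of the origin. The group $\EA_n^0(R)$ is generated by the $e_i(f)$ with $f(0)=0$, so its elements lift along surjections of rings. Over a local ring, every tame automorphism is a product of elementary and diagonal ones. Over any ring, such a product lies in $\EA_n$ if its Jacobian determinant is $1$.

We call $\varphi$ \emph{normalized} if $\varphi(0)=0$ and $J\varphi(0)=I$. Every automorphism is an affine one times a normalized one. Over a reduced ring, normalized automorphisms lie in $\SA_n$.
\end{num}

\begin{num}[Scalar operator]
If $\varphi\in\GA_n^0(R)$ has homogeneous components $\varphi_{(k)}$ and $c$ lies in an $R$-algebra, put $\varphi^c=\sum_k c^{k-1}\varphi_{(k)}$. The map $\varphi\mapsto\varphi^c$ is a homomorphism, and $J\varphi^c=J\varphi(cX)$. If $\varphi$ is normalized, then $\varphi^T$ is the identity at $T=0$.
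\end{num}

\begin{num}[The group $\QA_N$]\label{sparse}
Let $N\ge5$. Call $e_i(aM)$ \emph{basic}, with coefficient $a\in R$, if $M$ is a squarefree monomial of degree at most two. Let $\QA_N(R)\subset\EA_N(R)$ be the group generated by the basic automorphisms. It is normalized by permutations of the variables. For $i\neq j$ and $f,g$ free of $X_i$ and $X_j$, one has
\begin{equation}\label{comm}
[e_i(fX_j),e_j(g)]=e_i(fg).
\end{equation}
By induction on $k$ we deduce the following. If $M$ is a monomial of degree $k\ge1$ free of $X_i$ and $X_j$, then $e_i(a_1\cdots a_kM)$ is a product of basic automorphisms with coefficients $\pm a_1,\ldots,\pm a_k$.

In particular $\QA_N(R)$ contains $e_i(f)$ whenever $f$ omits some variable besides $X_i$. We call such elementary automorphisms \emph{sparse}.
\end{num}

\begin{defi}\label{good}
Let $n\ge2$. Take systems $U,Z$ of $n$ variables each, one more variable $W$, and parameters $\lambda,\mu$. For $\varphi\in\GA_n^0(R)$ put
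$$\Theta_\varphi=\Theta_\varphi(\lambda)=\left(U,\ \frac{\varphi^\mu(U+\lambda Z)-\varphi^\mu(U)}{\lambda},\ W\right)\in\GA_{2n+1}(R[\lambda,\mu]).$$
We call $\varphi$ \emph{good} if
\begin{enumerate}
\item[(a)] $J\varphi\oplus1\in\E_{n+1}(R[X])$, and
\item[(b)] $\Theta_\varphi\in\QA_{2n+1}(R[\lambda,\mu])$.
\end{enumerate}
\end{defi}

Note that $\Theta_\varphi(0)=(U,J\varphi(\mu U)Z,W)$. An elementary matrix over $R[\mu,U]$ acts on the $n+1\ge3$ variables $Z,W$ by a sparse automorphism. Hence
\begin{equation}\label{zero}
\text{(a) implies }\Theta_\varphi(0)\in\QA_{2n+1}(R[\mu]).
\end{equation}

\begin{propo}\label{first}
If $\varphi\in\GA^0_n(R)$ is good, then $\varphi^{[n+1]}\in\EA_{2n+1}(R)$. The good automorphisms form a group containing $\EA_n^0(R)$. Goodness is preserved by base change, stabilization and the scalar operator.
\end{propo}

\begin{proof}
Compose $\Theta_\varphi(1)$ on the left with $(U,Z+\varphi^\mu(U),W)$ and on the right with $(U,Z-U,W)$. Both are products of sparse automorphisms, and the result is $(U,\varphi^\mu(Z),W)$. Permuting variables, we find that $\hat\varphi=(\varphi^\mu(U),Z,W)$ lies in $\QA_{2n+1}(R[\mu])$. Setting $\mu=1$ gives the first assertion.

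The group property follows from the chain rule and the identity $\Theta_{\psi\varphi}=\hat\varphi^{-1}\Theta_\psi\hat\varphi\,\Theta_\varphi$; for inverses take $\psi=\varphi^{-1}$. If $\varphi$ is elementary, then $\Theta_\varphi$ is elementary and omits $W$. The last assertion is clear from the definition.
\end{proof}

\section{Preliminaries}\label{prelims}

We first state three published results. A two-dimensional automorphism is \emph{triangular} if it has the form $(aX_1+c,\,bX_2+p(X_1))$ with $a,b$ units.

\begin{theo}[Jung--van der Kulk; see {\cite[\S5.1]{vdE}}]\label{JvdK}
For a field $k$, the group $\GA_2(k)$ is the free product of the affine and triangular subgroups amalgamated over their intersection. If $(f,g)\in\GA_2(k)$ is not affine and $\deg f\ge\deg g$, then $\deg(f-cg^r)<\deg f$ for some $c\in k$ and $r\ge1$.
\end{theo}

\begin{theo}[Suslin {\cite[Theorem 3.1, Corollary 6.5]{Sus}}]\label{suslin}
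Let $r\ge3$.
\begin{enumerate}
\item[(1)] If $M\in\GL_r(R[T])$ satisfies $M(0)=I$ and lies in $\E_r(R_\m[T])$ for all maximal ideals $\m$, then $M\in\E_r(R[T])$.
\item[(2)] If $R$ is regular and $r\ge\dim R+2$, then $\GL_r(R[Y])=\GL_r(R)\,\E_r(R[Y])$ for every finite system of variables $Y$.
\end{enumerate}
\end{theo}

A Noetherian algebra over a Noetherian ring is \emph{geometrically regular} if it is flat with geometrically regular fibers. We call a localization of a smooth algebra \emph{essentially smooth}.

\begin{theo}[Popescu \cite{Pop}]\label{popescu}
A geometrically regular algebra is a filtered colimit of smooth algebras.
\end{theo}

We shall apply Quillen's patching argument to two different groups, so we state it abstractly.

\begin{defi}
A subgroup functor $\mathcal P$ of $\GA_N$, on algebras over some base ring, has the \emph{dilation property} if the following holds. Whenever $t\in R$ and $\chi\in\GA_N(R[T])$ satisfy $\chi|_{T=0}=\id$ and $\chi_t\in\mathcal P(R_t[T])$, we have $\chi(t^kT)\in\mathcal P(R[T])$ for all large $k$.
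\end{defi}

\begin{num}\label{agree}
To verify this property it is enough to find $l$ and $\omega\in\mathcal P(R[T])$ with $\omega_t=\chi_t(t^lT)$. Indeed, $\omega(T)\omega(0)^{-1}$ and $\chi(t^lT)$ then agree at $T=0$ and over $R_t$. They therefore agree once $T$ is multiplied by a high power of $t$.
\end{num}

\begin{lemma}\label{quillen}
Let $\mathcal P$ have the dilation property, and let $\chi\in\GA_N(R[T])$ be the identity at $T=0$. If $t_1,\ldots,t_r$ generate the unit ideal and $\chi_{t_i}\in\mathcal P(R_{t_i}[T])$ for all $i$, then $\chi\in\mathcal P(R[T])$.
\end{lemma}

\begin{proof}
Dilation over $R[Y]$ gives $\chi(Y+t_i^kT)\chi(Y)^{-1}\in\mathcal P(R[Y,T])$ for large $k$. Write $1=\sum c_it_i^k$ and put $b_i=\sum_{l\le i}c_lt_l^k$. By specialization, $\chi(b_iT)\chi(b_{i-1}T)^{-1}\in\mathcal P(R[T])$. The product of these, for $i=r,\ldots,1$, is $\chi$.
\end{proof}

The next lemma replaces the localization arguments of \cite{BEW}. It introduces no new variables, in any characteristic, and this is the reason for working with $\QA_N$.

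\begin{lemma}\label{dilation}
For $N\ge5$ the functor $\QA_N$ has the dilation property.
\end{lemma}

\begin{proof}
For a ring $S$ and $v\in S$, let $Q(k)$ be the group generated by the basic automorphisms with coefficient in $v^kS$. We claim that
\begin{equation}\label{conj}
\gamma\,Q(6k)\,\gamma^{-1}\subset Q(k)\quad\text{for every basic }\gamma=e_i(aM).
\end{equation}
Let $\varepsilon=e_j(bM')$ be basic, and first assume only that $b\in v^{3k}S$. If $X_j\nmid M$ and $X_i\nmid M'$, then $\gamma$ and $\varepsilon$ commute. If $X_j\mid M$ and $X_i\nmid M'$, then (\ref{comm}) gives $[\gamma,\varepsilon]=e_i(abMM'/X_j)$. This monomial has degree at most three and is free of $X_i$ and $X_j$, so the commutator lies in $Q(k)$ by \ref{sparse}. If $X_i\mid M'$ and $X_j\nmid M$, the same applies to $[\varepsilon,\gamma]$. In these three cases $\gamma\varepsilon\gamma^{-1}\in Q(k)$.

In the remaining case $\gamma$ and $\varepsilon$ together involve at most four variables. Let $X_l$ be a fifth. For $b\in v^{6k}S$ write $b=b_1b_2$ with $b_1,b_2\in v^{3k}S$. Then $\varepsilon=[e_j(b_1X_l),e_l(b_2M')]$, and the earlier cases apply to both entries. This proves (\ref{conj}).

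Now let $\chi$ be as in the definition. Split each basic factor of $\chi_t$ into its value at $T=0$ and a factor with coefficient divisible by $T$. Since $\chi$ is the identity at $T=0$, we see that $\chi_t$ is a product of $\QA_N(R_t)$-conjugates of factors of the second kind. Take $S=R_t[T,v]$ with $v$ a new indeterminate. By (\ref{conj}), $\chi_t(v^eT)\in Q(1)$ for some $e$. If we put $v=t^m$ with $m$ large, the finitely many coefficients in this expression come from $R[T]$. We conclude by \ref{agree}.
\end{proof}

\begin{corol}\label{local}
A normalized automorphism that is good over $R_\m$ for all maximal ideals $\m$ is good over $R$.
\end{corol}

\begin{proof}
Theorem \ref{suslin}(1), applied to $J\varphi(TX)\oplus1$ over $R[X]$, gives (a). Goodness involves only finitely many coefficients and equations, so $\varphi$ is good over $R_{t_i}$ for some $t_i$ generating the unit ideal. By (\ref{zero}), Lemma \ref{quillen} applies to $\Theta_\varphi(\lambda)\Theta_\varphi(0)^{-1}$ over $R[\mu]$ and gives (b).
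\end{proof}

From now on \emph{$V$ denotes a perfect field, or a discrete valuation ring of characteristic zero with perfect residue field}. Part (2) below is a form of Lindel's lemma \cite{Lin}; we include the short proof.

\begin{lemma}\label{lindel}
Let $(A,\m)$ be a local ring of dimension $d\ge2$, essentially smooth over $V$.
\begin{enumerate}
\item[(1)] There is a nonzero $t\in\m$ such that $A/tA$ is essentially smooth over $V$.
\item[(2)] There are a $d$-dimensional local ring $B\subset A$ of a polynomial ring over $V$ and an element $h\in B\cap\m$ with $B/hB\cong A/hA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ be the residue field of the prime of $V$ under $\m$. It is perfect, and $A\otimes_Vk$ is a regular local ring of positive dimension. For (1), let $t$ lift one of its regular parameters. Then $A/tA$ is flat over $V$ with regular, hence smooth, fiber over $k$.

For (2), let $m$ be the rank of $\Omega_{A/V}$ and put $\kappa=A/\m$. The field $\kappa$ is separably generated over $k$ of transcendence degree less than $m$. So it is generated by the images of $m$ elements $y_1,\ldots,y_m\in A$. The $dy_i$ span $\Omega_{\kappa/k}=(\Omega_{A/V}\otimes\kappa)/d\m$. After adding elements of $\m$ to the $y_i$, we may assume that the $dy_i$ form a basis of $\Omega_{A/V}\otimes\kappa$.

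Then $A$ is essentially \'etale over a local ring $B$ of the polynomial ring $V[y_1,\ldots,y_m]$, with the same residue field. By the local structure of \'etale maps, $A=(B[Y]/(f))_{(\m_B,Y)}$ with $f(0)\in\m_B$ and $f'(0)$ a unit. Take $h=f(0)$.
\end{proof}

\section{The Main Results}\label{results}

Everything below depends on the following theorem. The ring is arbitrary, and $t$ may be a zero-divisor.

\begin{theo}\label{key}
Let $n\ge2$ and $t\in R$, and let $\varphi\in\GA_n^0(R)$ satisfy condition {\rm(a)}. If $\varphi_t$ is good and the reduction of $\varphi$ lies in $\EA_n(R/tR)$, then $\varphi$ is good.
\end{theo}

\begin{proof}
Dividing $\varphi$ by a lift of its reduction to $\EA_n^0(R)$, we may assume that $\varphi\equiv\id$ modulo $t$. Write $\varphi^\mu=X+tH$, and put $Q=\QA_{2n+1}(R[\lambda,\mu])$ and
$$K(U,Z)=\frac{H(U+\lambda Z)-H(U)}{\lambda}.$$
For vectors $Y,Y'$ we have
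\begin{equation}\label{cocycle}
K(U,Y+Y')=K(U+\lambda Y',Y)+K(U,Y').
\end{equation}
For $0\le j\le n$ let $L_j=\mathrm{diag}(t,\ldots,t,1,\ldots,1)$ and $L_j'=\mathrm{diag}(1,\ldots,1,t,\ldots,t)$, the first block having size $j$ in both. Define
$$\Theta_j=\bigl(U,\ Z+L_j'K(U,L_jZ),\ W\bigr).$$
Then $\Theta_0=\Theta_\varphi(\lambda)$ and $\Theta_n=\Theta_\varphi(t\lambda)$. We show that $\Theta_{j-1}\in Q\,\Theta_j\,Q$ up to conjugation by a permutation of the variables.

Let
$$\alpha=\bigl(U,\ Z,\ W+K_j(U,L_{j-1}Z)\bigr),\qquad\beta=(U,\ Z+tW\delta_j,\ W),$$
where $K_j$ is the $j$th component of $K$. Clearly $\beta\in Q$. With $Y=L_{j-1}Z$, repeated use of (\ref{cocycle}) gives
$$K(U,Y)=\sum_{i=1}^nK\Bigl(U+\lambda\sum_{l<i}Y_l\delta_l,\ Y_i\delta_i\Bigr).$$
So $\alpha$ is a product of conjugates of the maps $(U,Z,W+K_j(U,Y_i\delta_i))$ by products of basic linear maps. The $i$th of these maps involves only $Z_i$ among the $n\ge2$ variables $Z$, so it is sparse. Hence $\alpha\in Q$.

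Writing $K^*=K(U,L_{j-1}Z+tW\delta_j)$, we compute
$$\beta^{-1}\Theta_{j-1}\alpha\beta=\bigl(U,\ Z+L'_{j-1}K^*-tK_j^*\delta_j,\ W+K_j^*\bigr).$$
This map fixes $Z_j$. Conjugating by the transposition of $Z_j$ and $W$ turns it into
$$\bigl(U,\ Z+L_j'K(U,L_jZ+W\delta_j),\ W\bigr).$$
By (\ref{cocycle}) this equals $\tau\gamma^{-1}\Theta_j\gamma$, where
$$\gamma=(U+\lambda W\delta_j,\ Z,\ W),\qquad\tau=\bigl(U,\ Z+L_j'K(U,W\delta_j),\ W\bigr).$$
Both $\gamma$ and $\tau$ are products of sparse automorphisms. Since permutations normalize $Q$, it follows that $\Theta_{j-1}\in Q$ if and only if $\Theta_j\in Q$.

The same identities hold after substituting $t^k\lambda$ for $\lambda$. It therefore suffices to show that $\Theta_\varphi(t^k\lambda)\in Q$ for some $k$. This follows from (\ref{zero}) and Lemma \ref{dilation}, applied to $\Theta_\varphi(\lambda)\Theta_\varphi(0)^{-1}$ over $R[\mu]$.
\end{proof}

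To use Theorem \ref{key} repeatedly with $n=2$, we must lift automorphisms that are not tame. The next theorem does so for discrete valuation rings.

\begin{theo}\label{dvr}
Let $A$ be a discrete valuation ring with uniformizer $t$. Let $S\to A$ be a surjection from a local domain, and let $s\in S$ map to $t$. Then every element of $\GA_2(A)$ lifts to some $\psi\in\GA_2(S)$ that is a product of elementary and diagonal automorphisms both over $S_s$ and over $S/sS$.
\end{theo}

\begin{proof}
The automorphisms $\psi$ of this kind form a group $G\supset\TA_2(S)$. Let $\Gamma\supset\TA_2(A)$ be its image, let $F$ be the fraction field of $A$, and put $\Delta=(tX_1,X_2)\in\GA_2(F)$.

\smallskip
\emph{Step 1. If $\gamma\in\Gamma$ is the identity modulo $t$, it has a lift in $G$ that is the identity modulo $s$.}

Any element of $G$ is congruent modulo $s$ to an element of $\TA_2(S)$. So we may assume that $\gamma$ is tame. Let $N$ be the normal subgroup of $\TA_2(A)$ generated by the affine and triangular maps that are the identity modulo $t$. Each of these generators has a lift of the required kind, hence so does every element of $N$.

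The affine group, the triangular group and their intersection each map onto the corresponding group over $A/tA$. By the amalgam in Theorem \ref{JvdK}, the reduction $\TA_2(A)/N\to\GA_2(A/tA)$ has a surjective section. It is thus an isomorphism, and $\gamma\in N$.

\smallskip
\emph{Step 2. If the first component of $\gamma\in\Gamma$ is a scalar multiple of $X_1$ modulo $t$, then $\Delta^{-1}\gamma\Delta\in\Gamma$.}

Modulo $t$, the map $\gamma$ agrees with some $(aX_1,\,bX_2+p(X_1))\in\TA_2(A)$. The conjugate of the latter is $(aX_1,\,bX_2+p(tX_1))$, which is tame. So we may assume that $\gamma\equiv\id$. By Step 1, $\gamma$ has a lift $\psi=X+sH$ in $G$. The conjugate of $\psi$ by $(sX_1,X_2)$ is
$$\bigl(X_1+H_1(sX_1,X_2),\ X_2+sH_2(sX_1,X_2)\bigr).$$
It has coefficients in $S$, as does its inverse by the same formula. It is elementary modulo $s$. Hence it belongs to $G$, and it lifts $\Delta^{-1}\gamma\Delta$.

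\smallskip
\emph{Step 3.} Let $\mathcal M$ be the monoid generated by $\Gamma$ and $\Delta$. Call $\sigma=(f,g)\in\GA_2(F)$ \emph{integral} if $f,g\in A[X]$. \emph{If $\sigma$ is integral, $g$ is nonconstant modulo $t$, and $\Delta\sigma\in\mathcal M$, then $\sigma\in\mathcal M$.}

The Jacobian determinant of $\Delta\sigma$ is divisible by $t$, so $\Delta\sigma=\gamma^{-1}\Delta\sigma'$ with $\gamma\in\Gamma$ and $\sigma'\in\mathcal M$. Let $q$ be the first component of $\gamma$ modulo $t$. Reducing $\gamma\Delta\sigma=\Delta\sigma'$ gives $q(0,\bar g)=0$. As $\bar g$ is nonconstant, $X_1$ divides $q$. As $q$ is irreducible, Step 2 applies. Hence $\sigma=(\Delta^{-1}\gamma\Delta)^{-1}\sigma'\in\mathcal M$.

\smallskip
\emph{Step 4. Every integral $\sigma=(f,g)$ lies in $\mathcal M$.}

We use induction on $\deg f+\deg g$. For affine $\sigma$ this is the Smith normal form. Otherwise we may assume that $\deg f\ge\deg g$. Since $\mathcal M$ contains the translations and $(X_1,tX_2)$, we may subtract $g(0)$ from $g$ and divide by a power of $t$, so that $g$ is nonconstant modulo $t$. Take $c\in F$ and $r$ as in Theorem \ref{JvdK}, and $m\ge0$ with $t^mc\in A$. By induction $(t^mf-t^mcg^r,\,g)\in\mathcal M$. Hence $\Delta^m\sigma\in\mathcal M$, and $m$ applications of Step 3 give $\sigma\in\mathcal M$.

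\smallskip
Finally, an element of $\mathcal M$ whose Jacobian determinant is a unit lies in $\Gamma$. Thus $\Gamma=\GA_2(A)$.
\end{proof}

A regular local ring $(A,\m)$ is \emph{unramified} if it contains a field or if its residue characteristic does not lie in $\m^2$. A regular ring is unramified if its localizations at maximal ideals are. We can now state our main result.

\begin{theo}[Main Theorem]\label{main}
Let $R$ be a regular ring. Assume that for each maximal ideal $\m$, the ring $R_\m$ is unramified, or is a discrete valuation ring, or is geometrically regular over a discrete valuation ring with perfect residue field. Then every normalized element of $\GA_2(R)$ is good. In particular,
$$\GA_2(R)\subset\TA_5(R).$$
\end{theo}

We shall deduce this from a statement that is better suited to induction.

\begin{defi}
For a $V$-algebra $R$, let $\PA(R)$ be the set of all specializations $\psi(a)$, where $\psi\in\GA_2^0(V[Y_1,\ldots,Y_m])$ is good, $m$ is arbitrary, and $a\in R^m$ is substituted for $Y$.
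\end{defi}

Using disjoint sets of parameters, one sees that $\PA$ is a subgroup functor containing $\EA_2^0$. Its elements are good. Its advantage is that $\PA(S)\to\PA(R)$ is surjective whenever $S\to R$ is.

\begin{theo}[Parametrization Theorem]\label{param}
Let $R$ be a $V$-algebra that is either geometrically regular or a discrete valuation ring. Then every normalized element of $\GA_2(R)$ lies in $\PA(R)$.
\end{theo}

This implies the Main Theorem. A regular local ring containing a field is geometrically regular over its prime field, and any other unramified one is geometrically regular over some $\Z_{(p)}$. A discrete valuation ring is an algebra over $\Q$ or some $\Z_{(p)}$. So Theorem \ref{param} applies to each $R_\m$ for a suitable $V$. Corollary \ref{local} and Proposition \ref{first} then give the result.

The proof of Theorem \ref{param} requires three lemmas.

\begin{lemma}\label{clear}
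Let $C$ be a polynomial ring over $V$ and $0\ne h\in C$. Let $\chi\in\GA_2^0(C_h[T])$ be good and equal to the identity at $T=0$. Then for large $k$, the automorphism $\chi(h^kT)$ is defined and good over $C[T]$.
\end{lemma}

\begin{proof}
For large $k$, both $\chi(h^kT)$ and its inverse have coefficients in $C[T]$. The Jacobian determinant is $1$, so (a) holds by Theorem \ref{suslin}(2) for the local ring $V$. After increasing $k$, condition (b) holds by Lemma \ref{dilation}, applied over $C[\lambda,\mu]$.
\end{proof}

\begin{lemma}\label{rational}
Let $B$ be a local ring of a polynomial ring $C$ over $V$. Every $\varphi\in\SA_2^0(B)$ satisfies {\rm(a)}. If $\varphi$ is good, then $\varphi\in\PA(B)$.
\end{lemma}

\begin{proof}
Since $\SL_2(B)=\E_2(B)$, we may assume that $\varphi$ is normalized. It is defined over $C_h$ for some $h\in C$ invertible in $B$. For large $k$, the automorphism $\varphi^{h^kT}$ lies in $\SA_2^0(C[T])$, so it satisfies (a) by Theorem \ref{suslin}(2). If $\varphi$ is good, we may choose $h$ so that it is good over $C_h$, and then $\varphi^{h^kT}$ is good for large $k$ by Lemma \ref{clear}. Setting $T=h^{-k}$ gives both assertions.
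\end{proof}

\begin{lemma}\label{patch}
Let all rings be $V$-algebras.
\begin{enumerate}
\item[(1)] A normalized $\varphi\in\GA_2(R)$ that lies in $\PA(R_\m)$ for all maximal ideals $\m$ lies in $\PA(R)$.
\item[(2)] Let $B\subset A$ be domains and $0\ne h\in B$, with $B/hB\cong A/hA$. If $\varphi\in\SA_2^0(A)$ and $\varphi_h\in\PA(A_h)$, then $\varphi\in\PA(A)\cdot\SA_2^0(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi\in\GA_2^0(V[Y])$ be good and let $e\ge0$. Take a new variable $s$ and a second system $Y'$. Apply Lemma \ref{clear} to $\psi(s^{-e}Y+TY')\psi(s^{-e}Y)^{-1}$ and put $T=1$. We obtain $k$ such that
\begin{equation}\label{difference}
\omega(s,Y,Y')=\psi(s^{-e}Y+s^kY')\,\psi(s^{-e}Y)^{-1}
\end{equation}
is defined and good over $V[s,Y,Y']$.

For (1) we first check that $\PA$ has the dilation property. Suppose that $\chi_t=\psi(a(T))$ with $a(T)\in R_t[T]^m$ and $\psi(a(0))=\id$. Write $a(0)=t^{-e}y$ with $y\in R^m$, and take $k$ as above. For large $l$ we have $a(t^lT)=a(0)+t^ky'$ with $y'\in R[T]^m$. Then $\chi_t(t^lT)=\omega(t,y,y')_t$, and \ref{agree} applies.

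Now $\varphi$ lies in $\PA(R_{t_i})$ for some $t_i$ generating the unit ideal. The scalar operator preserves goodness, so $\varphi^T\in\PA(R_{t_i}[T])$. Apply Lemma \ref{quillen} and put $T=1$.

For (2), write $\varphi_h=\psi(h^{-e}a)$ with $a\in A^m$, and take $k$ as above. Since $A=B+h^{e+k}A$, we have $a=y+h^{e+k}y'$ with $y\in B^m$ and $y'\in A^m$. By (\ref{difference}),
$$\varphi=\omega(h,y,y')\cdot\psi(h^{-e}y).$$
The first factor lies in $\PA(A)$. The second factor and its inverse therefore have coefficients in $A\cap B_h$. This ring is $B$, because $hA\cap B=hB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{param}]
Let $\varphi$ be normalized. If $R$ is a field, then $\varphi\in\EA_2^0(R)\subset\PA(R)$ by Theorem \ref{JvdK}.

Suppose that $R$ is a discrete valuation ring. Write it as a quotient of a localization $S$, at a prime, of a polynomial ring over $V$ in possibly infinitely many variables. Take $s$ and a lift $\psi$ as in Theorem \ref{dvr}. Dividing $\psi$ by its affine part, we may assume that it is normalized. By \ref{basics} it then lies in $\EA_2^0$ over $S_s$ and over $S/sS$. Only finitely many variables occur in these data, so we may replace $S$ by a local ring $B$ of a polynomial ring in finitely many variables. By Lemma \ref{rational} and Theorem \ref{key}, $\psi$ is good and lies in $\PA(B)$. Hence $\varphi\in\PA(R)$.

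Suppose now that $R$ is geometrically regular. By Theorem \ref{popescu} and Lemma \ref{patch}(1), it suffices to prove
$$\SA_2^0(A)=\PA(A)\quad\text{for every local ring $A$ essentially smooth over $V$.}$$
Since $\SL_2(A)=\E_2(A)$, only normalized $\varphi$ need be considered. We use induction on $d=\dim A$, the case $d\le1$ having been settled. Let $d\ge2$. For a nonzero nonunit $t\in A$, all local rings of $A_t$ have dimension less than $d$. So induction and Lemma \ref{patch}(1) give
\begin{equation}\label{punctured}
\varphi_t\in\PA(A_t).
\end{equation}

Assume first that $A$ is a local ring of a polynomial ring over $V$. Choose $t$ as in Lemma \ref{lindel}(1). By induction the reduction of $\varphi$ lies in $\PA(A/tA)$, so it lifts to some $\rho\in\PA(A)$. Then $\rho^{-1}\varphi$ is the identity modulo $t$. It is good over $A_t$ by (\ref{punctured}), and it satisfies (a) by Lemma \ref{rational}. By Theorem \ref{key} it is good. Lemma \ref{rational} now gives $\rho^{-1}\varphi\in\PA(A)$, and so $\varphi\in\PA(A)$.

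For general $A$, choose $B$ and $h$ as in Lemma \ref{lindel}(2). We have just shown that $\SA_2^0(B)=\PA(B)$. If $h=0$, then $A=B$. Otherwise (\ref{punctured}) and Lemma \ref{patch}(2) give $\varphi\in\PA(A)\cdot\SA_2^0(B)=\PA(A)$.
\end{proof}

This completes the proof of the Main Theorem. We record two consequences.

\begin{corol}
An automorphism of $\Z[T_1,\ldots,T_m,X_1,X_2]$ fixing $T_1,\ldots,T_m$ becomes tame over $\Z$ after three variables are adjoined.
\end{corol}

\begin{proof}
Its normalized part lies in $\EA_5(\Z[T_1,\ldots,T_m])\subset\EA_{m+5}(\Z)$. Its linear part is covered by Theorem \ref{suslin}(2).
\end{proof}

\begin{corol}
If $R$ is as in Theorem \ref{param} and $S\to R$ is any surjection of $V$-algebras, then every normalized element of $\GA_2(R)$ lifts to $\GA_2(S)$.\qed
\end{corol}

For the remaining regular rings we lift after stabilizing, which doubles the bound with each dimension.

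\begin{theo}\label{bound}
Let $R_0$ be any regular ring of dimension at most $d$, and let $R=R_0[T_1,\ldots,T_m]$ with $m\ge0$. Then $\GA_2(R)\subset\TA_N(R)$ for $N=6\cdot2^d-1$.
\end{theo}

\begin{proof}
Put $n_d=6\cdot2^d-1$, so that $n_{-1}=2$ and $n_d=2n_{d-1}+1$. We show by induction that a normalized $\varphi\in\GA_2(R)$ is good when regarded in $n=n_{d-1}$ variables. By Proposition \ref{first} it then lies in $\EA_{n_d}(R)$.

The case $d=0$ is contained in the Main Theorem. Let $d\ge1$. By Corollary \ref{local} we may assume that $R_0$ is local, and by the case $d=0$ that it is not a field. Let $t$ be a regular parameter. Both $(R_0)_t$ and $R_0/tR_0$ are regular of dimension less than $d$. By induction, in $n$ variables $\varphi_t$ is good and the reduction of $\varphi$ lies in $\EA_n(R/tR)$. Since $n+1=3\cdot2^d\ge d+2$ and $J\varphi(0)=I$, Theorem \ref{suslin}(2) gives (a). Theorem \ref{key} finishes the proof.
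\end{proof}

We turn to singular rings.

\begin{theo}\label{lci}
Let $R$ be a finitely generated algebra over a field $k$ of characteristic zero. Assume that $R$ is locally a complete intersection and is regular at all primes of height at most two. Then every element of $\GA_2(R)$ is stably tame.
\end{theo}

This follows at once from the next two lemmas. The first isolates the point at which \cite{BEW} appeals to regularity.

\begin{lemma}
Let $R$ be Noetherian and let $\varphi\in\GA_2(R)$ be normalized. If $J\varphi$ has trivial class in $K_1(R[X])$, then $\varphi^{[m]}\in\EA_{2+m}(R)$ for some $m$.
\end{lemma}

\begin{proof}
By Noetherian induction we may assume that $R\ne0$ and that the conclusion holds over all proper quotients. There is a nonzero $t$ with $\varphi_t\in\EA_2(R_t)$. Indeed, if $R$ is not reduced, take $t$ nilpotent; otherwise apply Theorem \ref{JvdK} at a minimal prime. After adjoining enough variables, all hypotheses of Theorem \ref{key} hold, and Proposition \ref{first} applies.
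\end{proof}

\begin{lemma}
Let $R$ be as in Theorem \ref{lci}. Every $M\in\SL_2(R[X_1,X_2])$ with $M(0)=I$ has trivial class in $K_1(R[X_1,X_2])$.
\end{lemma}

\begin{proof}
The ring $R[X_1]$ satisfies the same hypotheses as $R$. Splitting off the factor $M(X_1,0)$, we reduce to a matrix $M\in\SL_2(R[T])$ with $M(0)=I$. Its class lies in the $\Q$-vector space $NK_1(R)$.

This class has weight two for the Adams operations $\psi^j$ (see \cite[IV.5]{Wei}). To see this, write the representation ring of $\SL_2$ as $\Z[x]$, where $x+2$ is the standard representation. The additive map $\rho\mapsto[\rho(M)]$ is compatible with the $\psi^j$ and kills $x^2\Z[x]$. The character of $\psi^jx$ is $z^j+z^{-j}-2$, so $\psi^jx\equiv j^2x$ modulo $x^2$.

By \cite[Theorem 0.4]{CHWW}, the weight two part of $NK_1(R)$ is
$$\operatorname{coker}\bigl(\Omega^1_R\to H^0_{\rm cdh}(R,\Omega^1)\bigr)\otimes_\Q T\,\Q[T],$$
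with differentials taken over $\Q$. On smooth $k$-varieties, cdh sections of $\Omega^1$ are ordinary forms \cite[2.5]{CHW}. Let $Y\subset\operatorname{Spec}R$ be the smooth locus, and consider
$$\Omega^1_R\longrightarrow H^0_{\rm cdh}(R,\Omega^1)\longrightarrow H^0(Y,\Omega^1).$$
It suffices to show that the composite is bijective and the second map is injective.

Since $R$ is a reduced local complete intersection, $\Omega^1_{R/k}$ has projective dimension at most one. At primes outside $Y$ the ring has depth at least three, so this module has depth at least two. The module $\Omega_R^1$ is an extension of $\Omega^1_{R/k}$ by the free module $R\otimes_k\Omega^1_k$. Its local cohomology along the complement of $Y$ therefore vanishes in degrees $0$ and $1$, and the composite is bijective.

A cdh section that vanishes on $Y$ vanishes on a resolution $Y'\to\operatorname{Spec}R$, being an ordinary form there. Choose a cdh cover of $\operatorname{Spec}R$ by smooth integral varieties $Y_i$. Each $Y_i$ receives a dominant, generically finite map from a smooth variety whose map to $\operatorname{Spec}R$ factors through $Y'$. In characteristic zero, pullback of forms along such a map is injective. So the section vanishes on every $Y_i$, and is zero.
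\end{proof}

\section{Further Remarks and Conclusions}\label{further}

In Theorem \ref{lci}, height two cannot be replaced by height one. The matrix in the following example is of the kind that makes $SK_1$ of singular monoid rings nontrivial; compare \cite{Gub}.

\begin{exam}\label{example}
Let $R=\Q[u^3,v^3,uv]\cong\Q[a,b,c]/(ab-c^3)$, and put $\ell=uX_1+v^2X_2$. The map
$$\varphi=\bigl(X_1+v^2\ell^2,\ X_2-u\ell^2\bigr)$$
has coefficients in $R$ and fixes $\ell$, so it lies in $\GA_2(R)$. We show that it is not stably tame. We have $J\varphi(T,0)=I+Tpq$, where $p$ is the column $(v^2,-u)$ and $q$ is the row $2u(u,v^2)$, so that $qp=0$. If $\varphi$ were stably tame, this matrix would be stably elementary. It would then lift to an element $w$ of the Steinberg group $\St(R[T])$.

For any ring $C$, the formula $c(g,h)=\operatorname{tr}(g^{-1}dg\wedge dh\,h^{-1})$ defines a $2$-cocycle on $\E(C)$ with values in $\Omega^2_C$. Since $\St(C)$ is the universal central extension of $\E(C)$, there is a natural map $\omega\colon\St(C)\to\Omega_C^2$ with
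$$\omega(gh)=\omega(g)+\omega(h)+c(g,h).$$
The cocycle vanishes on unitriangular groups. The Steinberg generators are commutators within such groups, so $\omega$ vanishes on them.

Over $\Q[u,v,T]$ we have $(I+Tpq)\oplus1=[g,h]$, where
$$g=\begin{pmatrix}I&p\\0&1\end{pmatrix},\qquad h=\begin{pmatrix}I&0\\Tq&1\end{pmatrix}.$$
Let $w_0$ be the commutator of the standard lifts of $g$ and $h$. The image of $w$ differs from $w_0$ by an element of $K_2(\Q[u,v,T])=K_2(\Q)$, on which $\omega$ vanishes. Hence $\omega(w_0)$ comes from $\Omega^2_{R[T]}$. Modulo $T$ we find
$$\omega(w_0)=c(g,h)+c(gh,g^{-1})+c(ghg^{-1},h^{-1})\equiv2\,(q\,dp)\wedge dT.$$
So the form $q\,dp=2u^2v^2(2\,dv/v-du/u)$ comes from $\Omega^1_R$. But in bidegree $(2,2)$ the image of $\Omega_R^1$ is spanned by $u^2v^2(du/u+dv/v)$. This is a contradiction.
\end{exam}

Nagata's automorphism shows that at least one new variable is needed over every domain that is not a field. The strongest possible form of the Main Theorem would thus be a positive answer to the following question, which we have neither proved nor disproved.

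\begin{ques}
Is $\GA_2(R)\subset\TA_3(R)$ for every regular ring $R$? If not, is there an $N$ with $\GA_2(R)\subset\TA_N(R)$ for all regular rings, including the ramified ones?
\end{ques}

Our method uses all five variables $U,Z,W$, so the first part would need a different idea. For the second part, what is missing is an analogue of Theorem \ref{param} for general ramified regular local rings of dimension at least two.

\begin{thebibliography}{99}

\bibitem{BEW} J. Berson, A. van den Essen and D. Wright, \emph{Stable tameness of two-dimensional polynomial automorphisms over a regular ring}, Adv. Math. 230 (2012), 2176--2197; arXiv:0707.3151.

\bibitem{Con} E. H. Connell, \emph{A $K$-theory for the category of projective algebras}, J. Pure Appl. Algebra 5 (1974), 281--292.

\bibitem{CHWW} G. Corti\~nas, C. Haesemeyer, M. E. Walker and C. Weibel, \emph{Bass' $NK$ groups and cdh-fibrant Hochschild homology}, Invent. Math. 181 (2010), 421--448; numbering as in arXiv:0802.1928.

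\bibitem{CHW} G. Corti\~nas, C. Haesemeyer and C. Weibel, \emph{$K$-regularity, cdh-fibrant Hochschild homology, and a conjecture of Vorst}, J. Amer. Math. Soc. 21 (2008), 547--561.

\bibitem{vdE} A. van den Essen, \emph{Polynomial Automorphisms and the Jacobian Conjecture}, Progr. Math. 190, Birkh\"auser, 2000.

\bibitem{Gub} J. Gubeladze, \emph{Nontriviality of $SK_1(R[M])$}, J. Pure Appl. Algebra 104 (1995), 169--190.

\bibitem{Jung} H. W. E. Jung, \emph{\"Uber ganze birationale Transformationen der Ebene}, J. Reine Angew. Math. 184 (1942), 161--174.

\bibitem{vdK} W. van der Kulk, \emph{On polynomial rings in two variables}, Nieuw Arch. Wisk. (3) 1 (1953), 33--41.

\bibitem{Lin} H. Lindel, \emph{On the Bass--Quillen conjecture concerning projective modules over polynomial rings}, Invent. Math. 65 (1981), 319--323.

\bibitem{Nag} M. Nagata, \emph{On Automorphism Group of $k[x,y]$}, Lectures in Mathematics 5, Kyoto University, 1972.

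\bibitem{Pop} D. Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. 104 (1986), 85--115.

\bibitem{Qui} D. Quillen, \emph{Projective modules over polynomial rings}, Invent. Math. 36 (1976), 167--171.

\bibitem{Sat} A. Sathaye, \emph{Polynomial ring in two variables over a D.V.R.: a criterion}, Invent. Math. 74 (1983), 159--168.

\bibitem{SU} I. P. Shestakov and U. U. Umirbaev, \emph{The tame and the wild automorphisms of polynomial rings in three variables}, J. Amer. Math. Soc. 17 (2004), 197--227.

\bibitem{Smith} M. K. Smith, \emph{Stably tame automorphisms}, J. Pure Appl. Algebra 58 (1989), 209--212.

\bibitem{Sta} A. Stavrova, \emph{Chevalley groups of polynomial rings over Dedekind domains}, arXiv:1812.04326.

\bibitem{Sus} A. A. Suslin, \emph{On the structure of the special linear group over polynomial rings}, Math. USSR-Izv. 11 (1977), 221--238.

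\bibitem{Vor} T. Vorst, \emph{The general linear group of polynomial rings over regular rings}, Comm. Algebra 9 (1981), 499--509.

\bibitem{Wei} C. Weibel, \emph{The $K$-book}, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
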